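\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The powers of $v_n$ in $\Ext_{A(j)}(\F_2,\F_2)$]{The Exact Powers of $v_n$ in the Cohomology of the Sub-Hopf Algebras $A(j)$ of the Steenrod Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip

A conjecture of Mahowald, for which Shick published a proof in 2020, names powers of $v_n$ that should occur in the cohomology of the sub-Hopf algebra $A(j)$ of the mod 2 Steenrod algebra. We determine, for all $n$ and $j$, exactly which powers occur. The conjectured exponents are correct and sharp for $v_1$ and $v_2$. For $n\ge 3$ the least exponent is $2^{j+1}$, independently of $n$, so the conjecture and the published theorem are false for every such $n$. We also compute the whole image of the cohomology of $A(j)$ in $\F_2[v_3,\dots,v_j]$.

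\section{Introduction and Statement of Results}\label{Intro}

We first recall the problem and its history. Let $A$ be the mod 2 Steenrod algebra, and write $H^*B=\Ext_B(\F_2,\F_2)$ for a sub-Hopf algebra $B$. The subalgebra $A(j)$ generated by $Sq^1,Sq^2,\dots,Sq^{2^j}$ contains the exterior algebra $E(j)=E(Q_0,\dots,Q_j)$, so there is a restriction map
\[
H^*A(j)\longrightarrow H^*E(j)=\F_2[v_0,v_1,\dots,v_j],
\]
where $v_n$ has bidegree $(s,t)=(1,2^{n+1}-1)$. We say that $v_n^N$ \emph{lifts to $A(j)$} if it lies in the image. This is the meaning of the phrase ``$v_n^N$ is defined and nonzero in $H^*A(j)$'' in \cite{Shick}. The class $v_0$ always lifts, to $h_0$. Mahowald and Shick based their definition of $v_n$-periodicity in the classical Adams spectral sequence on the following result, whose first part rests on work of Lin \cite{Lin} and Wilkerson \cite{Wilk}.

\begin{thm}[\cite{MS}]
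For $1\le n\le j$, some positive power of $v_n$ lifts to $A(j)$. The class $v_j^{2^{j+1}}$ lifts to $A(j)$.
\end{thm}

For the remaining exponents Mahowald made the following prediction, recorded in \cite{MS}.

\begin{conj}\label{Conj}
For $n\ge1$, $k\ge0$ and $n\le j\le 2n+k$, the class $v_n^{2^{n+1+k}}$ lifts to $A(j)$.
\end{conj}

Equivalently, $v_n^{2^r}$ should lift to $A(j)$ for $r=\max(n+1,\,j+1-n)$. Singer \cite[Chapter 5]{Sing} observed that invariance under the action of $A(j)$ on $H^*E(j)$ requires $r\ge j+1-n$. Conjecture \ref{Conj} is the main theorem of \cite{Shick}, and it has since been used as an input in the $C_2$-equivariant setting \cite[Theorem 1.1]{Shick2}. Our main result replaces it with a necessary and sufficient condition.

\begin{thm}\label{Main}
For $1\le n\le j$, put
\[
\nu(n,j)=\begin{cases}
\max(2,\,j) & \text{if } n=1,\\
\max(3,\,j-1) & \text{if } n=2,\\
j+1 & \text{if } n\ge3.
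\end{cases}
\]
The following conditions on a positive integer $N$ are equivalent.
\begin{itemize}
\item[(a)] The class $v_n^N$ lifts to $A(j)$.
\item[(b)] Some class of cohomological degree $N$ in $H^*A(j)$ has nonzero restriction to $E(Q_n)$.
\item[(c)] $N$ is divisible by $2^{\nu(n,j)}$.
\end{itemize}
\end{thm}

Condition (b) is included to show that the answer does not change if one allows a representative of $v_n^N$ to restrict to $v_n^N$ plus other monomials. For $j\ge4$ the theorem gives a polynomial subalgebra
\[
\F_2[v_0,\,v_1^{2^j},\,v_2^{2^{j-1}},\,v_3^{2^{j+1}},\,v_4^{2^{j+1}},\dots,v_j^{2^{j+1}}]\subset H^*A(j)
\]
in which no exponent can be lowered. Comparing exponents settles every case of the conjecture.

\begin{cor}
The assertion of Conjecture \ref{Conj} holds for a given triple $(n,k,j)$ if and only if $n\le2$ or $j\le n+k$.
\end{cor}

The first failure is that $v_3^{16}$ does not lift to $A(4)$, although it is predicted to lift as far as $A(6)$. Since this contradicts a published theorem, we give a separate short verification in Section \ref{Example}.

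For $n\ge3$, Theorem \ref{Main} follows from a statement about all classes, and not only powers of a single generator.

\begin{thm}\label{Image}
For $j\ge3$, the image of the restriction map
\[
H^*A(j)\longrightarrow H^*E(Q_3,\dots,Q_j)=\F_2[v_3,\dots,v_j]
\]
is exactly $\F_2[v_3^{2^{j+1}},\dots,v_j^{2^{j+1}}]$.
\end{thm}

The obstructions to lifting powers of $v_3$ form an infinite family in the cohomology of the whole Steenrod algebra. At the end of the paper we use this family to locate the faulty step in \cite{Shick}.

\begin{cor}\label{Family}
For every $r\ge3$, the group $\Ext_A^{2^r+1,\,15\cdot2^r}(\F_2,\F_2)$ is nonzero.
\end{cor}

The new restrictions come from the action of $A(j)$ on the cohomology of a second normal exterior subalgebra, different from $E(j)$. The action of $A$ on the cohomology of such subalgebras was computed by Palmieri \cite[Theorem 1.3 and Section 2]{Pal}, who used it to describe $H^*A$ up to $F$-isomorphism. Our contribution is the analysis of the invariants of $A(j)$. The matching classes $v_n^{2^{j+1}}$ come directly from the universal classes of Friedlander and Suslin \cite{FS}. For $n=1$ the classes are essentially the periodicity operators of Adams \cite{AdPer}. For $n=2$ their existence is asserted in \cite[Section 4]{Shick}. That argument follows the inductive scheme which fails at $n=3$, so we give an independent proof.

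\section{Conjugation and the Friedlander--Suslin Classes}\label{Tools}

Both tools are most easily described in terms of group schemes. Let $\zeta_i$ be the conjugate of Milnor's generator $\xi_i$, so that
\[
A(j)_*=\F_2[\zeta_1,\dots,\zeta_{j+1}]/(\zeta_i^{2^{j+2-i}}),\qquad
\psi(\zeta_n)=\sum_{i=0}^n\zeta_i\otimes\zeta_{n-i}^{2^i}.
\]
For a commutative $\F_2$-algebra $R$, let $T(R)$ be the ring of twisted polynomials $\sum a_iF^i$, with $a_i\in R$ and relations
\[
Fa=a^2F,\qquad F^{j+2}=0.
\]
The coproduct formula says that the $R$-points of $G_j=\Spec A(j)_*$ form the multiplicative group
\[
G_j(R)=\Big\{\,g=1+\sum_{i=1}^{j+1}g_iF^i\ :\ g_i^{2^{j+2-i}}=0\Big\}\subset T(R).
\]
Let $L_c(R)$ be the two-sided ideal of elements $z=\sum_{b=c}^{j+1}z_bF^b$. We regard a polynomial in $z_c,\dots,z_{j+1}$ as a function of $z$. Right multiplication by $g$ is linear in these coordinates: with $g_0=1$,
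\[
(zg)_b=\sum_{a\le b}z_a\,g_{b-a}^{2^a}.
\]

The subalgebra $E(j)$ corresponds to the kernel of the Frobenius map of $G_j$. For $j\ge2$, let $B(j)$ correspond to the intersection of the second Frobenius kernel with the kernel of the homomorphism $g\mapsto g_1$. Both subgroups are normal. We have
\[
B(j)_*=\F_2[\zeta_2,\dots,\zeta_{j+1}]/(\zeta_2^4,\dots,\zeta_j^4,\zeta_{j+1}^2),
\]
with all $\zeta_i$ primitive. Thus $B(j)$ is an exterior algebra, and
\[
H^*B(j)=\F_2[x_2,\dots,x_{j+1},\,y_3,\dots,y_{j+1}],\qquad x_b=[\zeta_b],\quad y_b=[\zeta_{b-1}^2].
\]
In May's notation, $x_b=h_{b,0}$ and $y_b=h_{b-1,1}$. In the same way we write $H^*E(j)=\F_2[x_1,\dots,x_{j+1}]$, so that
\[
x_{n+1}=v_n .
\]
We assemble these variables into $x=\sum x_bF^b$ and $y=\sum y_bF^b$. The next proposition is Palmieri's coaction formula for these two subalgebras, rewritten in this notation.

\begin{prop}\label{Inv}
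Let $R$ be a commutative $\F_2$-algebra and let $g\in G_j(R)$.
\begin{itemize}
\item[(i)] If $f\in H^*E(j)$ is restricted from $A(j)$, then $f(xg)=f(x)$ for all $x\in L_1(R)$.
\item[(ii)] If $f\in H^*B(j)$ is restricted from $A(j)$, then
\begin{equation}\label{eq:inv}
f\big((x+g_1y)g,\;yg\big)=f(x,y)
\end{equation}
for all $x\in L_2(R)$ and $y\in L_3(R)$.
\end{itemize}
\end{prop}

\begin{proof}
After extending scalars to $R$, conjugation by $g$ is an inner automorphism of $G_j$, so it acts trivially on $H^*A(j)\otimes R$. It therefore fixes the restriction of any class to a normal subgroup. The cohomology rings of our two subgroups are generated by $H^1$, which is the space of primitives in the coordinate ring. So it suffices to compute the effect of conjugation on primitives.

A point of $\Spec B(j)_*$ has the form $1+e$ with $F^2e=0$. The primitives $\zeta_b$ and $\zeta_{b-1}^2$ are the coefficients of $F^b$ in $e$ and in $Fe$, respectively. Since $g^{-1}\equiv1+g_1F$ modulo $L_2$, we have
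\[
g^{-1}eg=(e+g_1Fe)g,\qquad F(g^{-1}eg)=(Fe)g.
\]
These formulas are $R$-linear in the coefficients of $e$ and $Fe$, and they give the substitution in \eqref{eq:inv}. On $\Spec E(j)_*$ we have $Fe=0$, so $g^{-1}eg=eg$, which gives (i).
\end{proof}

For the second tool, recall that a restricted Lie algebra $\mathfrak g$ over $\F_2$, with restricted enveloping algebra $u(\mathfrak g)$, has a natural map
\[
\beta:\mathfrak g^\vee\longrightarrow H^2u(\mathfrak g).
\]
This is Hochschild's map, the edge homomorphism of the May spectral sequence. If the bracket and the restriction of $\mathfrak g$ vanish, then $H^*u(\mathfrak g)$ is the symmetric algebra on $\mathfrak g^\vee$ and $\beta(\lambda)=\lambda^2$. Write $GL_{d(r)}$ for the $r$th Frobenius kernel of $GL_d$ over $\F_2$, and $X_{ab}\in\mathfrak{gl}_d^\vee$ for the matrix coordinates.

\begin{thm}[Friedlander--Suslin]\label{FSthm}
For $d\ge2$ and $r\ge1$ there are classes $e_{ab}\in H^{2^r}(GL_{d(r)},\F_2)$ whose restrictions to $H^*(GL_{d(1)},\F_2)=H^*u(\mathfrak{gl}_d)$ are $\beta(X_{ab})^{2^{r-1}}$.
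\end{thm}

These are the matrix entries of the universal class $e_r\in H^{2^r}(GL_d,\mathfrak{gl}_d^{(r)})$, whose coefficient module is trivial over $GL_{d(r)}$. See \cite[Section 1]{FS}, and also \cite{SFB}, where the restrictions to all infinitesimal one-parameter subgroups are computed.

\section{Strategy of the Proof}\label{Strategy}

All of our divisibility statements will be read off from invariance under a nilpotent translation.

\begin{lem}\label{Taylor}
Let $\phi$ be a polynomial in several variables over a field of characteristic 2, and let $P$ be a power of 2. Suppose that $\phi$ is unchanged modulo $\epsilon^P$ when one variable $z_b$ is replaced by $z_b+\epsilon$. Then every exponent of $z_b$ in $\phi$ is divisible by $P$.
\end{lem}

\begin{proof}
Taking the coefficient of $\epsilon^i$ replaces $z_b^a$ by $\binom ai z_b^{a-i}$, and distinct monomials cannot cancel. So $\binom ai$ is even for $0<i<P$ and every exponent $a$ that occurs. For $a>0$, the coefficient $\binom ai$ is odd when $i$ is the largest power of 2 dividing $a$.
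\end{proof}

The substitution \eqref{eq:inv} is composed of a shear $x\mapsto x+g_1y$ and right multiplication by $g$. The only condition on $g_1$ is $g_1^{2^{j+1}}=0$. By Lemma \ref{Taylor}, invariance under the shear alone would force the exponents in $f(x,0)$ to be multiples of $2^{j+1}$. What has to be excluded is that right multiplication compensates for the shear.

The subgroup defined by $g_1=0$ acts by right multiplication only. We will show that a polynomial invariant under this subgroup becomes invariant under \emph{all} right multiplications once $x$ and $y$ are confined to $L_4$. The coordinates of $x\in L_4$ are $v_3,\dots,v_j$, and this is why the answer changes at $n=3$. Theorem \ref{FSthm} then supplies classes in exactly the degree that is allowed.

For $n=1$ and $n=2$ the lower bounds are easy, and the work lies in constructing the classes. We do this in Section \ref{Low} by repeatedly squaring classes in Ext of small comodules over $A_*$.

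\section{An Example}\label{Example}

We show directly that $v_3^{16}$ does not lift to $A(4)$. Suppose that a class in $H^{16}A(4)$ has nonzero restriction to $E(Q_3)$. Since $E(Q_3)\subset B(4)$, its restriction
\[
f\in H^{16}B(4)\subset\F_2[x_2,x_3,x_4,x_5,y_3,y_4,y_5]
\]
contains the monomial $x_4^{16}$. We apply \eqref{eq:inv} to two elements of $G_4$, recalling that $g_1^{32}=0$ and $g_2^{16}=0$ are the conditions on the first two coefficients.

First take $g=1+\tau F$ over $\F_2[\tau]/(\tau^{32})$, with $x=0$ and $y=F^4$. Then
\[
f(\tau F^4+\tau^{17}F^5,\;F^4+\tau^{16}F^5)=f(0,F^4).
\]
The right side does not involve $\tau$. On the left, just two monomials of degree 16 can contribute to the coefficient of $\tau^{16}$, namely $x_4^{16}$ and $y_4^{15}y_5$. So $f$ contains $y_4^{15}y_5$.

Next take $g=1+\sigma F^2$ over $\F_2[\sigma]/(\sigma^{16})$, with $x=0$ and with the coordinates of $y$ indeterminate. Then $yg=y+\sigma^8y_3F^5$, and \eqref{eq:inv} gives
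\[
\sigma^8\,y_3\,\frac{\partial f}{\partial y_5}(0,y)=0.
\]
Thus $y_5$ has only even exponents in $f(0,y)$, and $f$ does not contain $y_4^{15}y_5$. This is a contradiction.

The computation can be checked against the coaction formula in \cite[Section 2]{Pal}. The relevant terms there are $\xi_1\otimes h_{3,1}$ in the coaction on $h_{4,0}$, and $\xi_1^{16}\otimes h_{3,1}+\xi_2^8\otimes h_{2,1}$ in the coaction on $h_{4,1}$.

\section{Proof of the General Case}\label{General}

Let $K$ be an algebraic closure of $\F_2$. We begin with the invariants of right multiplication on a single twisted polynomial.

\begin{lem}\label{Orbit}
Let $c,\ell\ge1$ and $\phi\in K[z_c,\dots,z_{j+1}]$. Suppose that $\phi(zg)=\phi(z)$ for every commutative $K$-algebra $R$, every $z\in L_c(R)$, and every $g\in G_j(R)$ with $g_i=0$ for $0<i<\ell$. Then for $c+\ell\le b\le j+1$, every exponent of $z_b$ in $\phi$ is divisible by $2^{j+2-b}$.
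\end{lem}

\begin{proof}
Fix $b$, and put
\[
P=2^{j+2-b},\qquad R=K[\delta]/(\delta^{2^cP}),\qquad \epsilon=\delta^{2^c}.
\]
Thus $K[\epsilon]/(\epsilon^P)$ is a subring of $R$. Take $z\in L_c(K)$ with $z_c\ne0$. Then $z=uF^c$ for a unit $u\in T(K)$. Write $u^{-1}=\sum\alpha_kF^k$, and set
\[
g=1+\sum_{k=0}^{j+1-b}\alpha_k^{1/2^c}\,\delta^{2^k}F^{b-c+k}.
\]
For $i=b-c+k$, the power $g_i^{2^{j+2-i}}$ is a multiple of $\delta^{2^{j+2-b+c}}=0$. So $g\in G_j(R)$. Also $g_i=0$ for $0<i<\ell$, because $b-c\ge\ell$. Now
\[
F^c(g-1)=\sum_k\alpha_k\epsilon^{2^k}F^{b+k}=u^{-1}\epsilon F^b,
\]
so $zg=z+\epsilon F^b$. Hence $\phi(z+\epsilon F^b)=\phi(z)$ modulo $\epsilon^P$. This holds for a Zariski dense set of $z\in L_c(K)$, so it is a polynomial identity, and Lemma \ref{Taylor} applies.
\end{proof}

Taking $c=\ell=1$ and using Proposition \ref{Inv}(i), we recover Singer's condition in the following form.

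\begin{cor}\label{Singer}
The image of $H^*A(j)\to H^*E(j)$ is contained in the subalgebra generated by $v_0$ and the classes $v_i^{2^{j+1-i}}$, for $1\le i\le j$.
\end{cor}

The next lemma is the main step. It reduces the case of two twisted polynomials to that of one, using the fact that left and right multiplications in $T(R)$ commute.

\begin{lem}\label{Right}
Let $j\ge3$, and let $f\in H^*B(j)$ be restricted from $A(j)$. Then
\[
f(xg,yg)=f(x,y)
\]
for every commutative $K$-algebra $R$, every $g\in G_j(R)$, and all $x,y\in L_4(R)$.
\end{lem}

\begin{proof}
For fixed $g$, both sides are polynomials over $R$ in the coordinates of $x$ and $y$. Since $K$ is infinite, it suffices to treat $x,y\in L_4(K)$. Write $x=aF^4$ and $y=a'F^4$ with $a,a'\in T(K)$, and define
\[
\phi(z)=f(az,a'z)\qquad\text{for } z\in L_3.
\]
This makes sense because $az$ and $a'z$ lie in $L_3$, and it defines a polynomial $\phi\in K[z_3,\dots,z_{j+1}]$. By \eqref{eq:inv}, $\phi(zh)=\phi(z)$ for every point $h$ of $G_j$ with $h_1=0$. Lemma \ref{Orbit}, with $c=3$ and $\ell=2$, shows that $\phi$ is a polynomial in
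\[
z_3,\qquad z_4,\qquad z_b^{2^{j+2-b}}\quad(5\le b\le j+1).
\]
For arbitrary $g\in G_j(R)$ we have $F^4g=F^4+\sum_{b\ge5}g_{b-4}^{16}F^b$, and
\[
\big(g_{b-4}^{16}\big)^{2^{j+2-b}}=g_{b-4}^{2^{j+2-(b-4)}}=0.
\]
Therefore $f(xg,yg)=\phi(F^4g)=\phi(F^4)=f(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Image}]
Put $P=2^{j+1}$. Take a class in $H^*A(j)$, let $f$ be its restriction to $B(j)$, and let $\bar f$ be the result of setting $x_2=x_3=y_3=0$ in $f$. Write $\bar f=\sum_af_a$, where $f_a$ is homogeneous of degree $a$ in the variables $y_b$. The restriction of our class to $E(Q_3,\dots,Q_j)$ is $f_0$.

Take $g=1+\tau F$ over $K[\tau]/(\tau^P)$, and let $x,y\in L_4$ have indeterminate coordinates. Lemma \ref{Right} and then \eqref{eq:inv} give
\[
\bar f(x+\tau y,\,y)=\bar f\big((x+\tau y)g,\,yg\big)=\bar f(x,y).
\]
The coefficient of $\tau^i$ in $f_a(x+\tau y,y)$ has degree $a+i$ in the $y_b$. Keeping only the terms whose degree in $\tau$ equals their degree in the $y_b$, we obtain
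\[
f_0(x+\tau y)=f_0(x)\pmod{\tau^P}.
\]
Set $y=F^b$, for each $4\le b\le j+1$ in turn. By Lemma \ref{Taylor}, every exponent in $f_0$ is divisible by $P$. So the image is contained in $\F_2[v_3^P,\dots,v_j^P]$.

For the reverse inclusion, we show that $v_n^P$ lifts to $A(j)$ for each $n\le j$. Right multiplication by $g$ on the free left $R$-module $T(R)$ has the upper unitriangular matrix
\[
\rho(g)=\big(g_{b-a}^{2^a}\big)_{0\le a\le b\le j+1}.
\]
Since $g_i^P=0$ for all $i\ge1$, this defines a homomorphism $\rho:G_j\to GL_{d(r)}$ with $d=j+2$ and $r=j+1$. The algebra $E(j)$ is the restricted enveloping algebra of the Lie algebra of $G_j$, which has basis $Q_0,\dots,Q_j$ and zero bracket and restriction. The derivative of $\rho$ sends $Q_i$ to the matrix unit in position $(0,i+1)$, so $X_{0,n+1}$ pulls back to $v_n$. By Theorem \ref{FSthm} and the naturality of $\beta$, the class $\rho^*e_{0,n+1}\in H^PA(j)$ restricts to $(v_n^2)^{2^j}=v_n^P$. Restriction preserves internal degree, so the lift may be taken homogeneous.
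\end{proof}

This also proves Theorem \ref{Main} for $n\ge3$. Indeed, (a) implies (b) trivially, (b) implies (c) by Theorem \ref{Image}, and (c) implies (a) by taking powers of the lift just constructed.

\section{The Cases $n=1$ and $n=2$}\label{Low}

We first show that (b) implies (c) in Theorem \ref{Main}. A class as in (b) restricts to a polynomial in $H^*E(j)$ containing the monomial $v_n^N$. So $2^{j+1-n}$ divides $N$, by Corollary \ref{Singer}. It remains to see that $2^{n+1}$ divides $N$, and for this we restrict to $A(n)$.

The ring $H^*A(1)$ has generators in bidegrees $(1,1)$, $(1,2)$, $(3,7)$ and $(4,12)$. Only the last can have nonzero restriction to $E(Q_1)$, so $4$ divides $N$ when $n=1$. When $n=2$, let $f(x_2,x_3,y_3)$ be the restriction to $B(2)$. Equation \eqref{eq:inv} with $g=1+\tau F$ gives
\[
f(0,\,x_3+\tau y_3,\,y_3)=f(0,x_3,y_3)\pmod{\tau^8}.
\]
The coefficient of $\tau^iy_3^ix_3^{N-i}$ on the left is $\binom Ni$. It must be even for $0<i<8$, so $8$ divides $N$.

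\smallskip
We turn to existence. For a left $A_*$-comodule $V$, write $\Ext^{s,t}(V)=\Ext_{A_*}^{s,t}(\F_2,V)$, and omit $V$ when it is $\F_2$. We use three standard facts about the cohomology of $A$.
\begin{itemize}
\item[(E1)] $\Ext^{s,t}=0$ for $0<t-s<2s-3$ \cite{AdPer}.
\item[(E2)] $h_ih_{i+2}^2=0$ for all $i\ge0$ \cite{AdHopf}.
\item[(E3)] $h_0^4h_3=0$, and $\Ext^{9,56}=0$ (stem 47, filtration 9) \cite{Tan,BR}.
\end{itemize}
From now on $q=2^r$ with $r\ge2$. By (E1),
\begin{equation}\label{eq:van}
\Ext^{2q,4q}=\Ext^{2q-1,4q}=\Ext^{2q-2,3q}=0.
\end{equation}

Let $M(n,q)\subset A_*$ be the subcomodule with basis $m_i=\zeta_i^{2^{n+1-i}q}$ for $0\le i\le n$. Here $m_0=1$, and
\[
\psi(m_i)=\sum_{k=0}^i\zeta_k^{2^{n+1-i}q}\otimes m_{i-k}.
\]
This formula gives two exact sequences of comodules,
\begin{gather}
0\to\F_2\to M(n,q)\to\Sigma^{2^nq}M(n-1,q)\to0,\label{eq:cell}\\
0\to M(n,2q)\to S^2M(n,q)\to\Lambda^2M(n,q)\to0.\label{eq:square}
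\end{gather}
In the first, $m_i$ maps to $m_{i-1}$ for $i\ge1$. In the second, $M(n,2q)$ is the span of the squares. Call a class in $\Ext^{q,(2^{n+1}-1)q}(M(n,q))$ \emph{good} if projection to the top cell $m_n$ sends it to $h_0^q$.

\begin{lem}\label{Good}
If $M(n,q)$ has a good class, then $v_n^q$ lifts to $A(j)$ for $n\le j\le n+r-1$.
\end{lem}

\begin{proof}
By restriction it is enough to treat $j=n+r-1$. Let $u$ be a good class for $M=M(n,q)$, and let $\lambda:M\to\F_2$ be the coefficient of $m_0$. For $i\ge1$, the element $\zeta_i^{2^{n+1-i}q}=\zeta_i^{2^{j+2-i}}$ vanishes in $A(j)_*$. So $\lambda$ is a map of $A(j)_*$-comodules, and $u$ yields a class $\lambda_*u\in H^qA(j)$.

The normal subalgebra $E=E(Q_0,Q_1,\dots)$ of $A$ acts trivially on $M$. The restriction of $u$ to $E$ is thus an $A$-invariant element $\sum f_i\otimes m_i$ of $H^qE\otimes M$, or equivalently an $A$-linear map $M^\vee\to H^qE$. This map is nonzero, since $f_n=v_0^q$. As $M$ is a subcomodule of $A_*$, its dual is a cyclic module generated by $\lambda$. Hence $f_0\ne0$.

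The stem $t-s$ of $f_0$ is $2^{j+2}-2^{j+2-n}$, which is less than the stem of $v_{j+1}$. So $f_0$ involves only $v_0,\dots,v_j$, and it is the restriction of $\lambda_*u$ to $E(j)$. The generators $v_i^{2^{j+1-i}}$ in Corollary \ref{Singer} have the distinct stems $2^{j+2}-2^{j+2-i}$, and a product of two of them has stem at least $2^{j+2}$. The only monomial available for $f_0$ is therefore $v_n^q$.
\end{proof}

Since $h_0^4h_3=0$, sequence \eqref{eq:cell} shows that $M(1,4)$ has a good class $w_4$. We have $\Lambda^2M(1,q)=\Sigma^{2q}\F_2$, so \eqref{eq:van} and \eqref{eq:square} give an isomorphism
\begin{equation}\label{eq:iso}
\Ext^{2q,6q}(M(1,2q))\xrightarrow{\ \cong\ }\Ext^{2q,6q}(S^2M(1,q)).
\end{equation}
Define $w_{2q}$ inductively as the preimage of $w_q^2$. Each $w_q$ is good. By Lemma \ref{Good}, $v_1^{2^r}$ lifts to $A(j)$ whenever $r\ge\max(2,j)$. This proves Theorem \ref{Main} for $n=1$.

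\smallskip
For $n=2$ we have to control the image of a square in the exterior term of \eqref{eq:square}. Let $V$ be a finite comodule. Its symmetric algebra is a commutative comodule algebra, so its Ext groups carry natural Steenrod operations satisfying the Cartan formula; see \cite{May} and \cite[Chapter IV]{BMMS}. We need only the cup-one square
\[
Sq_1:\Ext^{s,t}(V)\longrightarrow\Ext^{2s-1,2t}(S^2V).
\]
By the Cartan formula, $Sq_1$ vanishes on squares in Ext of a commutative comodule algebra. Let $\partial$ be the connecting map of
\begin{equation}\label{eq:tensor}
0\to\Lambda^2V\to V\otimes V\to S^2V\to0,
\end{equation}
whose first map is $a\wedge b\mapsto a\otimes b+b\otimes a$. If $u\wedge u$ denotes the image of $u^2$ in $\Ext(\Lambda^2V)$, then
\begin{equation}\label{eq:cupone}
u\wedge u=\partial(Sq_1u).
\end{equation}
To see this, represent $u$ by a cocycle on a projective $A$-resolution of $\F_2$. Let $\Delta_0$ be a diagonal approximation, let $\mathsf t$ be the interchange of tensor factors, and let $\Delta_1$ be a homotopy from $\Delta_0$ to $\mathsf t\Delta_0$. The cochain $(u\otimes u)\Delta_1$ takes values in $V\otimes V$ and lifts the cocycle defining $Sq_1u$. Its coboundary is $(1+\mathsf t)(u\otimes u)\Delta_0$, which is \eqref{eq:cupone}.

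\begin{lem}\label{Cupone}
Let $q=2^r\ge8$, and let $\iota\in\Ext^{0,0}(S^2M(1,q))$ be the bottom class. Then $Sq_1w_q=c\,h_r\,\iota$ for some $c\in\Ext^{2q-2,5q}$.
\end{lem}

\begin{proof}
Write $a,b$ for the basis of $M(1,q/2)$, so that $\psi(b)=1\otimes b+\zeta_1^q\otimes a$. The inclusion $M(1,q)\subset S^2M(1,q/2)$ identifies $S^2M(1,q)$ with the span of $a^4$, $a^2b^2$ and $b^4$ in $S^4M(1,q/2)$. The quotient $C$ has basis $a^3b$ and $ab^3$, in degrees $q$ and $3q$.

The image of $Sq_1w_q$ in $\Ext(S^4M(1,q/2))$ is $Sq_1(w_{q/2}^2)=0$. So $Sq_1w_q$ is the boundary of a class in $\Ext^{2q-2,6q}(C)$. Since $\Ext^{2q-2,3q}=0$ by \eqref{eq:van}, that class has the form $c\cdot a^3b$ with $c\in\Ext^{2q-2,5q}$. Its boundary is $c\,h_r\cdot a^4$.
\end{proof}

\begin{prop}\label{Vtwo}
For every $q=2^r\ge8$, the class $w_q$ lifts along \eqref{eq:cell} to a class $u_q\in\Ext^{q,7q}(M(2,q))$. In particular, $M(2,q)$ has a good class.
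\end{prop}

\begin{proof}
For $q=8$ the obstruction lies in $\Ext^{9,56}$, which is zero by (E3). Suppose that $u=u_q$ has been constructed. Put $M=M(2,q)$ and $\bar M=M/\langle m_0\rangle=\Sigma^{4q}M(1,q)$. We suppress suspensions, so that $u$ maps to $w_q\in\Ext(\bar M)$.

Sequence \eqref{eq:tensor} for $V=M$ maps, by the identity on its first term, onto the exact sequence
\[
0\to\Lambda^2M\to\bar M\otimes M\to S^2\bar M\to0.
\]
Let $\bar\partial$ be the connecting map of the latter. The bottom class $\iota=\bar m_1^2$ lifts to $\bar m_1\otimes m_1$, whose reduced coaction is $\zeta_1^{4q}\otimes(\bar m_1\otimes m_0)$. Since $\bar m_1\otimes m_0$ is the image of $m_0\wedge m_1$, we have $\bar\partial\iota=h_{r+2}\,(m_0\wedge m_1)$. Now \eqref{eq:cupone} and Lemma \ref{Cupone} give
\[
u\wedge u=\bar\partial(Sq_1w_q)=c\,h_rh_{r+2}\,(m_0\wedge m_1).
\]

Let $W\subset S^2M$ be the subcomodule spanned by $m_0^2$ and $m_0m_1$. Its two cells are attached by $h_{r+2}$. By (E2) we have $c\,h_rh_{r+2}^2=0$, so there is a class $\gamma\in\Ext^{2q,14q}(W)$ whose projection to the top cell is $c\,h_rh_{r+2}$. Then $u^2+\gamma\in\Ext(S^2M)$ maps to zero in $\Ext(\Lambda^2M)$. By \eqref{eq:square}, it comes from a class
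\[
u_{2q}\in\Ext^{2q,14q}(M(2,2q)).
\]
Finally, $W$ maps to zero in $S^2\bar M$, so the image of $u_{2q}$ in $\Ext(S^2\bar M)$ is $w_q^2$. By \eqref{eq:iso}, its image in $\Ext(M(1,2q))$ is $w_{2q}$.
\end{proof}

By Lemma \ref{Good}, $v_2^{2^r}$ lifts to $A(j)$ whenever $j\ge2$ and $r\ge\max(3,j-1)$. This completes the proof of Theorem \ref{Main}.

\begin{proof}[Proof of Corollary \ref{Family}]
Let $q=2^r\ge8$, and let $\omega_r\in\Ext^{q+1,15q}$ be the image of $u_q$ under the connecting map of \eqref{eq:cell} for $n=3$. If $\omega_r$ were zero, then $M(3,q)$ would have a good class, and $v_3^{2^r}$ would lift to $A(r+2)$ by Lemma \ref{Good}. This is impossible, since $\nu(3,r+2)=r+3$.
\end{proof}

We close by comparing this with the argument of \cite[Section 5]{Shick}. In the notation used there, $\omega_r$ is a class $v_2^{2^r}h_{r+3}$, and the inductive step at $n=3$ needs such classes to vanish in $H^*A$. Their vanishing is inferred by applying squaring operations to the May differential
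\[
d_2(b_{4,0})=h_1b_{3,1}+h_4b_{3,0}
\]
after its first term has been discarded. That term cannot be discarded. It records the shear $x_4\mapsto x_4+g_1y_4$, and its iterate $h_4b_{3,1}^8$ corresponds to the term $\tau^{16}y_4^{16}$ that produces the contradiction in Section \ref{Example}.

\end{document}
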